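\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bs}{\mathbf s}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfg}{\mathsf g}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Product formulas for cores of charged multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating function of the $e$-core partitions is an infinite product. Gerber and Norton raised the problem of finding its analogue for the $(e,\bs)$-cores, which label the defect $0$ blocks of cyclotomic Hecke algebras. We solve this problem for every $e$, every level and every charge. We then determine when the answer is again a single infinite product. This happens for the weights supported on an edge of the affine Dynkin diagram and for one further family for each of $e=3$ and $e=4$. Up to scaling there are only finitely many other cases, and there are none if $e\geq122$.
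\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The starting point of the arithmetic theory of $e$-core partitions, including the theorem of Granville and Ono \cite{GO}, is the formula
\[
\sfc_e(q)=\frac{(q^e;q^e)_\infty^e}{(q;q)_\infty}
\]
for their generating function, see \cite{GKS}. When the symmetric group is replaced by a cyclotomic Hecke algebra of level $\ell$, the $e$-cores are replaced by the $(e,\bs)$-cores of Jacon and Lecouvey \cite{JL}, where $\bs\in\Z^\ell$ is a charge. Gerber and Norton \cite{GN} computed the generating function $\sfc_{e,\bs}(q)$ of these multipartitions for constant charges, and for a number of other charges with $(\ell,e)=(2,2),(2,4),(2,6),(3,3),(4,4)$. Their method needs $\ell$ to divide $e$, and they left the general case open. In this paper we give a formula in all cases, and we classify, up to a finite set, the charges for which it collapses to one product.

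\medskip

\textbf{Enumeration and main results.} Let $e\geq2$. There is no loss in assuming that $0=s_1\leq\dots\leq s_\ell\leq e$. Put $\mu_i=\#\{j\mid s_j\geq i\}$ for $1\leq i\leq e$, and write $\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$.

\begin{Main}\label{A}
For every $w\in\C^\times$ such that the denominator is non-zero,
\[
\sfc_{e,\bs}(q)=\frac{(q^{e\ell};q^{e\ell})_\infty^e}{(q^\ell;q^\ell)_\infty\,\theta(wq^{|\mu|};q^\ell)}
\sum_{\nu}q^{\sum_i i(\nu_i-\mu_i)}\prod_{i=1}^e\theta\big(wq^{\ell(i-1)+e\nu_i};q^{e\ell}\big),
\]
where $\nu$ runs over the distinct rearrangements of $\mu$.
\end{Main}

This is extracted from one product which contains all charges of level $\ell$ at once (Theorem \ref{master}). It identifies the series $\sfc_{e,\bs}(q)$ with the coefficients of the norm map of an isogeny of elliptic curves.

Most of the paper concerns the question of whether a sum is really needed. The series $\sfc_{e,\bs}(q)$ depends only on the \emph{weight} $\Lambda=(m_0,\dots,m_{e-1})$, where $m_i=\#\{j\mid s_j\equiv i\bmod e\}$, taken up to cyclic rotation. We also denote it by $\sfc_\Lambda(q)$. We have $\sfc_{d\Lambda}(q)=\sfc_\Lambda(q^d)$, and we call $\Lambda$ \emph{primitive} if $\gcd(m_0,\dots,m_{e-1})=1$.

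Say that $\Lambda$ is of \emph{product type} if $\sfc_\Lambda(q)$ has no zero in the disc $|q|<1$. This is a generous definition. It holds whenever $\sfc_\Lambda(q)=\prod_{n\geq1}(1-q^n)^{a_n}$ with $a_n$ of polynomial growth, and so for all eta quotients and all quotients of symbols $(\pm q^a;q^b)_\infty$.

\begin{Main}\label{B}
The weights in Table \ref{tab} are of product type, and their generating functions are as shown there. Conversely:
\begin{enumerate}
\item if $e\geq122$, there is no other weight of product type, in any level;
\item over all $e$ and all levels together, there are only finitely many other primitive weights of product type.
\end{enumerate}
\end{Main}

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\[
\begin{array}{lll}
\hline
e&\Lambda\text{, up to rotation}&\sfc_\Lambda(q)\\
\hline
\text{any}&(a,0,\dots,0)&\sfc_e(q^a)\\
\text{any}&(a,b,0,\dots,0)&(q^d;q^d)_\infty(q^{ed};q^{ed})_\infty^{e-2}\,\theta(q^{eb};q^{ed})/\theta(q^b;q^d)\\
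3&(a,b,d)&J(q^a,q^b)\,J(q^d,q^{2d})\\
4&(a,b,d,d)&J(q^a,q^b)\,J(q^d,q^d)\,J(q^{2d},q^{4d})\\
\hline
\end{array}
\]
\caption{Here $a,b\geq1$, $d=a+b$ and $J(A,B)=(-A;AB)_\infty(-B;AB)_\infty(AB;AB)_\infty$.}
\label{tab}
\end{table}

We do not list the finite set in (2), and we do not claim that $122$ is optimal.

To prove the converse, we expand $\sfc_\Lambda(q)$ at the cusp $q=1$. If there are no zeros, the theory of modular units forces this expansion to have integral coefficients. Integrality is a strong condition on a configuration of $e$ roots of unity attached to $\Lambda$: for many primes $p$, many of these roots must become equal modulo $p$. For large $e$ the demands of the different primes are incompatible. For the remaining $e$, Laurent's theorem on torsion points reduces the problem to one-parameter families, which we classify.

\medskip

\textbf{Earlier work.} The size of an $(e,\bs)$-core is the atomic length of Chapelier-Laget and Gerber \cite{CG}. Its expression as a quadratic polynomial is known \cite{CG,Jac,CGJL}, and we reprove it in our normalisation. The link between affine Weyl group orbits and theta series is classical \cite{KP}. The first row of Table \ref{tab} is in \cite{GN}. The theta function identity behind the second row is due to Berkovich and Garvan \cite[Theorem 1.2]{BG}, who found it in connection with a conjecture of K.~Saito. Their paper also contains the corresponding special case of the series $\sfg_x$ of Section \ref{sec3}. Related theta function formulas for the $n$-point functions of ordinary cores were obtained by Yang \cite{Yang}.

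\medskip

\textbf{Applications in representation theory.} By \cite{JL}, Theorem \ref{A} counts the defect $0$ blocks of the cyclotomic Hecke algebras $H_{(e,\bs)}(n)$ for all parameters. In Section \ref{sec5} we deduce that $H_{(4,(0,0,1,2))}(n)$ has such a block for every $n$, as conjectured in \cite[Table 2]{GN}.

\section{Cores of charged multipartitions and lattice points}

\subsection{Notation and basic definitions}

The symbol of a partition $\lambda$ with charge $s\in\Z$ is $S(\lambda,s)=\{\lambda_k-k+1+s\mid k\geq1\}$. An $\ell$-partition $\bla=(\lambda^1,\dots,\lambda^\ell)$ is an \emph{$(e,\bs)$-core} if the symbols $S^j=S(\lambda^j,s_j)$ satisfy
\begin{equation}\label{nested}
S^1\subseteq S^2\subseteq\dots\subseteq S^\ell\subseteq S^1+e,
\end{equation}
see \cite[Proposition 2.16]{JL}. We set $\sfc_{e,\bs}(q)=\sum q^{|\bla|}=\sum_nc_{e,\bs}(n)q^n$, the first sum being over the $(e,\bs)$-cores.

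Condition \eqref{nested} forces $s_1\leq\dots\leq s_\ell\leq s_1+e$, which we always assume. It also shows that $\sfc_{e,\bs}(q)$ is unchanged if $\bs$ is translated by $(1,\dots,1)$ or replaced by $(s_2,\dots,s_\ell,s_1+e)$. Hence $\sfc_{e,\bs}(q)$ depends only on $\Lambda$ up to rotation, and we may take $s_1=0$. Then $\bs\mapsto\mu$ is a bijection onto
\[
\mathcal M=\{\mu\in\Z^e\mid \ell>\mu_1\geq\dots\geq\mu_e\geq0\}.
\]
We have $m_i=\mu_i-\mu_{i+1}$ for $1\leq i<e$, and $m_0=\ell-\mu_1+\mu_e$.

For $t\in\Z^e$, let $|t|$ be the sum of its coordinates and let $\bar t=t-\frac{|t|}e(1,\dots,1)$. Put $\delta_i=\frac{e+1}2-i$ and
\[
H(t)=\frac e{2\ell}\|\bar t\|^2-\langle\delta,t\rangle=\frac e{2\ell}\|t\|^2-\langle\delta,t\rangle-\frac{|t|^2}{2\ell}.
\]
Let $T^*(\mu)$ be the set of $t\in\Z^e$ that are congruent modulo $\ell$ to a rearrangement of $\mu$. Let $T(\mu)$ be the subset where $|t|=|\mu|$. A direct calculation shows that the permutation
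\[
R:(t_1,\dots,t_e)\longmapsto(t_e+\ell,t_1,\dots,t_{e-1})
\]
of $T^*(\mu)$ preserves $H$. It increases $|t|$ by $\ell$, so $T(\mu)$ is a set of representatives for its orbits.

\subsection{The size of a core}

\begin{Prop}\label{size}
We have $q^{H(\mu)}\sfc_{e,\bs}(q)=\sum_{t\in T(\mu)}q^{H(t)}$.
\end{Prop}

\begin{proof}
Consider any chain \eqref{nested}. Each $S^j$ is stable under subtracting $e$, so there are integers $N_{ij}$, $1\leq i\leq e$, with $S^j\cap(i+e\Z)=\{i+em\mid m<N_{ij}\}$. The charge is $s_j=\sum_iN_{ij}$. The sum of the positive elements of $S^j$, minus the sum of the non-positive integers outside $S^j$, equals $|\lambda^j|+s_j(s_j+1)/2$. This gives
\begin{equation}\label{levelone}
|\lambda^j|+\frac{s_j^2}2=\sum_i\Big(\frac e2N_{ij}^2-\delta_iN_{ij}\Big).
\end{equation}

The inclusions \eqref{nested} say that $N_{i1}\leq\dots\leq N_{i\ell}\leq N_{i1}+1$. Equivalently, $N_{ij}=\lfloor(t_i+j-1)/\ell\rfloor$ where $t_i=\sum_jN_{ij}$. So chains are in bijection with vectors $t\in\Z^e$. We have $\sum_js_j=|t|$ and $s_{j+1}-s_j=\#\{i\mid t_i\equiv-j\bmod\ell\}$. Fixing the charge therefore amounts to fixing $|t|$ and the multiset of residues of $t$. The empty multipartition gives $t=\mu$, so the $(e,\bs)$-cores correspond to $T(\mu)$.

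Finally, $\sum_jN_{ij}^2-t_i^2/\ell$ depends only on $t_i$ modulo $\ell$. Summing \eqref{levelone} over $j$ shows that $|\bla|-H(t)$ is constant on $T(\mu)$, and the constant is $-H(\mu)$.
\end{proof}

Let $L=\{\gamma\in\Z^e\mid |\gamma|=0\}$ and let $W=L\rtimes\mathfrak S_e$ be the affine Weyl group. The map $t\mapsto\bar t/\ell$ identifies $T(\mu)$ with the $W$-orbit of $\bar\mu/\ell$. Completing the square, we find that for some $\kappa\in\Q$,
\begin{equation}\label{orbit}
q^\kappa\,\sfc_\Lambda(q)=\sum_{v\in W(\bar\mu/\ell)}q^{\frac{e\ell}2\|v-\delta/e\|^2}.
\end{equation}
In particular $\sfc_{d\Lambda}(q)=\sfc_\Lambda(q^d)$, which gives the first row of Table \ref{tab}.

\section{Enumerating $(e,\bs)$-cores}

\subsection{A product formula in every level}

To fix the meaning of fractional powers, take $0<q<1$. For $b\in\Z$, Jacobi's triple product identity gives
\begin{equation}\label{jtp}
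\vartheta_b(z;q):=\sum_{m\equiv b\bmod\ell}z^mq^{m^2/2\ell}
=z^bq^{b^2/2\ell}(q^\ell;q^\ell)_\infty\,\theta(-z^\ell q^{b+\ell/2};q^\ell).
\end{equation}
For $\mu\in\mathcal M$ with charge $\bs$, write $\mathsf C_\mu(q)=q^{H(\mu)}\sfc_{e,\bs}(q)$.

\begin{Thm}\label{master}
For indeterminates $y_0,\dots,y_{\ell-1}$, we have
\[
\prod_{i=1}^e\ \sum_{b=0}^{\ell-1}y_b\,\vartheta_b(zq^{-\delta_i};q^e)
=\sum_{\mu\in\mathcal M}\mathsf C_\mu(q)\,\vartheta_{|\mu|}(z;q)\,y_{\mu_1}\cdots y_{\mu_e}.
\]
\end{Thm}

\begin{proof}
The coefficient of $y_{\mu_1}\cdots y_{\mu_e}$ on the left is
\[
\sum_{t\in T^*(\mu)}z^{|t|}q^{|t|^2/2\ell}q^{H(t)}.
\]
Along an orbit of $R$, the function $H$ is constant and $|t|$ takes each value in $|\mu|+\ell\Z$ once. So the sum equals $\vartheta_{|\mu|}(z;q)\sum_{t\in T(\mu)}q^{H(t)}$, and Proposition \ref{size} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
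Theorem \ref{master} says that $\mathsf C_\mu(q)\vartheta_{|\mu|}(z;q)=\sum_\nu\prod_i\vartheta_{\nu_i}(zq^{-\delta_i};q^e)$. Insert \eqref{jtp} and put $w=-z^\ell q^{\ell/2}$. The factors $z^{|\mu|}$ cancel, and the term indexed by $\nu$ carries $q$ to the power $H(\nu)-H(\mu)=\sum_ii(\nu_i-\mu_i)$.
\end{proof}

The functions $\vartheta_b(z;q)$, $0\leq b<\ell$, form a basis of the space $V_q$ of holomorphic functions on $\C^\times$ satisfying $F(qz)=q^{-\ell/2}z^{-\ell}F(z)$. Let $\vartheta(z;q)=\sum_{m\in\Z}z^mq^{m^2/2}$. For $u\in(\C^\times)^\ell$ with $u_1\cdots u_\ell=1$, we can thus define $Y_b(u;q)$ by
\[
\prod_{j=1}^\ell\vartheta(zu_j;q)=\sum_{b=0}^{\ell-1}Y_b(u;q)\,\vartheta_b(z;q).
\]
The next form of Theorem \ref{master} displays the level one product explicitly.

\begin{Cor}
For $0\leq a<\ell$,
\[
\sum_{\substack{\mu\in\mathcal M\\|\mu|\equiv a\bmod\ell}}\mathsf C_\mu(q)\prod_{i=1}^eY_{\mu_i}(u;q^e)=\sfc_e(q)^\ell\,Y_a(u;q).
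\]
\end{Cor}

\begin{proof}
In level one, Theorem \ref{master} reads $\prod_i\vartheta(zq^{-\delta_i};q^e)=\sfc_e(q)\vartheta(z;q)$. Hence in level $\ell$, the substitution $y_b=Y_b(u;q^e)$ turns its left-hand side into $\sfc_e(q)^\ell\prod_j\vartheta(zu_j;q)$. Now compare the coefficients of $\vartheta_a(z;q)$.
\end{proof}

\begin{Rem}
The map $V_{q^e}\to V_q$, $F\mapsto\prod_iF(zq^{-\delta_i})$, is, up to a translation, the norm along the isogeny $\C^\times/q^{e\Z}\to\C^\times/q^\Z$. It is a polynomial map of degree $e$, and its non-zero coefficients are exactly the $\mathsf C_\mu(q)$. For $\ell=2$ it is Jacobi's transformation of order $e$ of elliptic functions.
\end{Rem}

\subsection{Three families of infinite products}

\begin{Prop}\label{families}
The formulas in Table \ref{tab} hold.
\end{Prop}

\begin{proof}
For the second row, $\ell=d$ and $\mu=(b,0,\dots,0)$. Take $w=1$ in Theorem \ref{A}. Since $\theta(1;q^{ed})=0$, only $\nu=\mu$ contributes. The formula follows from
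\[
\prod_{i=1}^{e-1}\theta(q^{di};q^{ed})=\frac{(q^d;q^d)_\infty^2}{(q^{ed};q^{ed})_\infty^2}.
\]

For the last two rows, we show that for all $e\geq3$,
\begin{equation}\label{descent}
\sfc_{(a,b,d,\dots,d)}(q)=J(q^a,q^b)\,\sfc_{(2,1,\dots,1)}(q^d),
\end{equation}
where the weights have $e$ and $e-1$ entries respectively. This suffices, because the second row gives $\sfc_{(2,1)}(q)=J(q,q^2)$, and \eqref{descent} then gives $\sfc_{(2,1,1)}(q)=J(q,q)J(q^2,q^4)$.

The right-hand side of \eqref{descent} is symmetric in $a$ and $b$, so we may take $\ell=(e-1)d$ and $\mu=((e-2)d,\dots,2d,d,a,0)$. Each $R$-orbit in $T^*(\mu)$ contains exactly one $t$ with $t_e=a$. These are the vectors $t=(du,a)$, where the entries of $u\in\Z^{e-1}$ are distinct modulo $e-1$. Let $\delta'$ and $W'$ be the analogues of $\delta$ and $W$ for $e-1$, and define $m\in\Z$ by $|u|=\binom{e-1}2+(m+1)(e-1)$. Then
\[
H(t)=\frac{de(e-1)}2\Big\|\frac{\bar u}{e-1}-\frac{\delta'}e\Big\|^2+\frac{dm(m-1)}2+bm+\text{constant}.
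\]
Here $m$ runs over $\Z$ and, independently, $\bar u/(e-1)$ runs over the $W'$-orbit of $\delta'/(e-1)$. The sum over $m$ is $J(q^a,q^b)$.

Both $\delta'/(e-1)$ and $\delta'/e$ have trivial stabiliser in $W'$. Replacing each element of $W'$ by its inverse, we may therefore exchange their roles in the other sum. By \eqref{orbit}, that sum is then a power of $q$ times $\sfc_{(2,1,\dots,1)}(q^d)$. Both sides of \eqref{descent} have constant term $1$, so they are equal.
\end{proof}

\section{Obstructions to a product formula}\label{sec3}

\subsection{The expansion at $q=1$}

Let $\zeta=\exp(2\pi\ii/e)$. For $\gamma\in\Z^e$ with $|\gamma|\equiv0\bmod e$, set
\[
\alpha(\gamma)=\frac1{e!}\sum_{w\in\mathfrak S_e}\zeta^{\sum_ii\gamma_{w(i)}}.
\]
For $x\in(\C^\times)^e$, define
\[
\sfg_x(Q)=\sum_{\gamma\in L}\alpha(\gamma)\,x^\gamma\,Q^{\|\gamma\|^2/2}\in1+Q\,\C[[Q]].
\]
This is unchanged if the $x_i$ are permuted or multiplied by a common scalar.

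A \emph{configuration} is a vector $x$ whose entries are roots of unity. A \emph{class} of $x$ is a maximal set of indices on which $x$ is constant. Let $M(x)$ be the number of distinct rearrangements of $x$, that is, the multinomial coefficient formed from the sizes of the classes. We have
\begin{equation}\label{orbitsum}
M(x)\,\sfg_x(Q)=\sum_{x'}\sum_{\gamma\in L}\zeta^{\sum_ii\gamma_i}\,x'^{\,\gamma}\,Q^{\|\gamma\|^2/2},
\end{equation}
where $x'$ runs over these rearrangements. So the coefficients of $M(x)\sfg_x$ are cyclotomic integers. We call $x$ \emph{integral} if the coefficients of $\sfg_x$ itself are algebraic integers.

The configuration of $\Lambda$ is given by $x_i=\exp(2\pi\ii\mu_i/\ell)$. The arcs between consecutive points of $x$ have lengths $2\pi m_i/\ell$. Thus primitive weights up to rotation correspond bijectively to configurations up to permutation and scaling. The first two rows of Table \ref{tab} correspond to configurations with $e-1$ equal entries. The last two consist of a regular $(e-1)$-gon and one other point.

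\begin{Lem}\label{poisson}
Let $x$ be the configuration of $\Lambda$, and let $f(\tau)$ be the series \eqref{orbit} at $q=\exp(2\pi\ii\tau/e\ell)$. Then $f^2$ is a holomorphic modular form of weight $e-1$ on $\Gamma(N)$, where $N$ is a power of $2e\ell$. With $Q=\exp(2\pi\ii\tau)$,
\[
f(-1/\tau)=\frac{(-\ii\tau)^{(e-1)/2}}{\sqrt e}\,M(x)\,\sfg_x(Q).
\]
\end{Lem}

\begin{proof}
The orbit in \eqref{orbit} is the disjoint union of $M(x)$ cosets $w\bar\mu/\ell+L$, with $w\in\mathfrak S_e$. So $f$ is a sum of theta series of translates of $L$ by vectors in $\frac1{2e\ell}\Z^e$. As $L$ has rank $e-1$ and determinant $e$, the first assertion is the standard transformation law of such series \cite[\S2]{Shi}.

By Poisson summation over the dual lattice $L^*$,
\[
\frac{\sqrt e\,f(-1/\tau)}{(-\ii\tau)^{(e-1)/2}M(x)}
=\sum_{\gamma\in L^*}\exp\big(2\pi\ii\langle\gamma,\bar\mu\rangle/\ell\big)\,Q^{\|\gamma\|^2/2}\cdot\frac1{e!}\sum_{w\in\mathfrak S_e}\exp\big(-2\pi\ii\langle w\gamma,\delta\rangle/e\big).
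\]
A cyclic shift changes $\delta/e$ by a generator of $L^*/L$. Hence the inner average vanishes unless $\gamma\in L$, and in that case it equals $\alpha(\gamma)$.
\end{proof}

\begin{Prop}\label{unit}
If $\Lambda$ is of product type, then its configuration $x$ is integral.
\end{Prop}

\begin{proof}
Let $\Delta=Q(Q;Q)_\infty^{24}$. By Lemma \ref{poisson}, $\sfg_x^{24}/\Delta^{e-1}$ is a modular function on $\Gamma(N)$ without zeros or poles in the upper half-plane. By Kubert and Lang \cite[Chapter 2]{KL}, some positive power of such a function is a constant times a product of integer powers of Siegel functions. Up to a constant and a power of $Q$, a Siegel function is a product of factors $1-\xi Q^r$, with $\xi$ a root of unity and $r>0$. Since $\sfg_x(0)=1$, some power $\sfg_x^m$, $m\geq1$, has algebraic integer coefficients.

By \eqref{orbitsum}, the coefficients of $\sfg_x$ lie in a number field and have bounded denominators. For such series, the least valuation of a coefficient at a given prime is additive under multiplication (Gauss' Lemma). So $\sfg_x$ has integral coefficients too.
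\end{proof}

\subsection{Two congruences}

Let $\eps_j$ denote the $j$-th elementary symmetric polynomial. Congruences are taken in the ring of algebraic integers. We will often use the following \emph{norm bound}: an algebraic integer divisible by $D\in\Z_{\geq1}$ is zero if all its conjugates have absolute value less than $D$.

Suppose that $|\gamma|\equiv0\bmod e$ and that, after one entry is set aside, $\gamma$ consists of zeros and $j$ copies of an integer $c$ prime to $e$. The terms of $\alpha(\gamma)$ are invariant under cyclic shifts, so we may put the special entry in position $e$. This gives
\begin{equation}\label{alpha}
\alpha(\gamma)=\binom{e-1}j^{-1}\eps_j\big(\zeta^c,\zeta^{2c},\dots,\zeta^{(e-1)c}\big)=(-1)^j\binom{e-1}j^{-1}.
\end{equation}

\begin{Lem}\label{cong}
Put $E_j(x)=\eps_j(x)\eps_j(x^{-1})$. Then $\sfg_x=1-A_1Q+(A_2-2A_1)Q^2+\cdots$, where
\[
A_1=\frac{E_1-e}{e-1}\qquad\text{and, if $e\geq4$,}\qquad A_2=\frac{E_2-\binom e2}{\binom{e-1}2}.
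\]
In particular, an integral configuration satisfies
\begin{align}
E_1&\equiv1\pmod{e-1},\label{I1}\\
E_2&\equiv e-1\pmod{\tbinom{e-1}2}\quad\text{if }e\geq4.\label{I2}
\end{align}
\end{Lem}

\begin{proof}
The vectors with $\|\gamma\|^2=2$ are the rearrangements of $(1,-1,0,\dots,0)$. The sum of their monomials $x^\gamma$ is $E_1-e$, and $\alpha(\gamma)=-1/(e-1)$ by \eqref{alpha}.

Those with $\|\gamma\|^2=4$ are the $e(e-1)(e-2)(e-3)/4$ rearrangements of $(1,1,-1,-1,0,\dots,0)$. The sum of their monomials is $E_2-(e-2)(E_1-e)-\binom e2$. At $x=(\zeta,\dots,\zeta^e)$ this equals $e(e-3)/2$, so $\alpha(\gamma)=\binom{e-1}2^{-1}$.
\end{proof}

\subsection{Clusters}

Let $x$ be a configuration and $p$ a prime. Call indices $i$ and $j$ equivalent if the order of $x_i/x_j$ is a power of $p$, possibly $1$. We refer to the equivalence classes as \emph{$p$-clusters}. A $p$-cluster $C$ is a union of classes of $x$, and we write $M(C)$ for the multinomial coefficient formed from their sizes. Two clusters for different primes have at most one class in common.

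\begin{Prop}\label{cluster}
Let $x$ be integral, and let $p$ be an odd prime which divides $M(x)$ but not $e$. Then there is a $p$-cluster $C_p$ such that $p$ divides $M(C_p)$. In particular, $C_p$ contains at least two classes and at least $p$ indices.
\end{Prop}

\begin{proof}
Let $\tilde x_i$ be the prime-to-$p$ part of the root of unity $x_i$, and fix a prime $\mathfrak p$ above $p$. The classes of $\tilde x$ are the $p$-clusters of $x$. Each rearrangement of $\tilde x$ comes from $\prod_CM(C)$ rearrangements of $x$, so \eqref{orbitsum} gives
\[
M(x)\sfg_x\equiv\Big(\prod_CM(C)\Big)M(\tilde x)\sfg_{\tilde x}\pmod{\mathfrak p}.
\]
The left-hand side vanishes modulo $\mathfrak p$. It remains to show that $M(\tilde x)\sfg_{\tilde x}$ does not.

Up to permutation, $\tilde x$ is the configuration of a weight of level prime to $p$. Let $\tilde f$ be the corresponding function in Lemma \ref{poisson}. Then $(M(\tilde x)\sfg_{\tilde x})^2$ is a modular form of integral weight on some $\Gamma(N)$ with $p\nmid N$. Its expansion at the cusp $0$ is $e\tilde f^2$, up to a root of unity. The leading coefficient of $\tilde f$ is $1$, since there is just one core of size $0$.

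By the $q$-expansion principle, a form on $\Gamma(N)$ whose expansion at one cusp vanishes modulo a prime $\mathfrak p\nmid N$ has the same property at every cusp, see \cite[\S1.6]{Katz} and \cite[VII.3]{DR}. Since $p\nmid e$, the result follows.
\end{proof}

\begin{Exa}
If an odd prime divides $M(x)$ but not $e\ell$, then $\Lambda$ is not of product type. For instance, $\sfc_{4,(0,2)}$, $\sfc_{6,(0,2)}$ and $\sfc_{6,(0,3)}$ all vanish somewhere in the unit disc, since $M(x)=6$, $15$ and $20$ respectively.
\end{Exa}

We now count the indices that these clusters occupy. Call a positive integer \emph{$k$-rough} if it has a prime factor greater than $k$, and set
\[
\sigma(e,k)=\sum_{j=1}^{k-1}(k-j)\cdot\#\{p>k\text{ prime}\mid p\text{ divides }e-j\}.
\]

\begin{Lem}\label{budget}
Let $x$ be integral and $e\geq4$. Let $K$ be a class of maximal size $n$, and put $k=e-n$.
\begin{enumerate}
\item If $2\leq k\leq e/2$, the union of $K$ and the clusters $C_p$, for the primes counted in $\sigma(e,k)$, has at least $n+\sigma(e,k)$ elements. Each of these clusters contains $K$.
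\item The cluster $C_p$ exists for every prime $p$ with $\max(n,e/2)<p<e$. For two distinct such primes, $|C_p\cup C_{p'}|\geq p+p'-n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $p>k$ divide $e-j$, where $1\leq j<k$. Then $p$ is odd and $p\nmid e$. It divides $e!/n!$, and the other classes have fewer than $p$ elements, so it divides $M(x)$. As $|C_p|>k$, the cluster $C_p$ contains $K$, and so $M(C_p)$ divides $|C_p|!/n!$. The only multiple of $p$ in $(n,e]$ is $e-j$. Hence $|C_p|\geq n+(k-j)$. The sets $C_p\setminus K$ are pairwise disjoint, which proves the claim.

(2) Such a prime satisfies the hypotheses of Proposition \ref{cluster}, and $|C_p\cap C_{p'}|\leq n$.
\end{proof}

\section{Classification of the product formulas}

\subsection{Large quantum characteristic}

We need two results on primes.

\medskip

\emph{Nagura's Theorem} \cite{Nag}. For each integer $m\geq25$ there is a prime strictly between $m$ and $6m/5$.

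\medskip

\emph{The Nair--Shorey Theorem} \cite{NS}. Let $h\geq2$ and $m>100$, and suppose that $m,\dots,m+h-1$ are all composite. Then their product has a prime factor greater than $4.42h$, unless $h=2$ and $m\in\{125,224,2400,4374\}$, or $h=3$ and $m=350$.

\medskip

Applying Nagura's Theorem to $\lfloor5e/6\rfloor$ and $\lfloor25e/36\rfloor$, we see that
\begin{equation}\label{twoprimes}
\text{for $e\geq36$, there are primes $e/2<p'<p<e$ with $p+p'>3e/2$.}
\end{equation}

\begin{Thm}\label{large}
If $e\geq122$, every integral configuration has $e-1$ equal entries.
\end{Thm}

\begin{proof}
Keep the notation of Lemma \ref{budget} and suppose that $k\geq2$. After scaling and permuting, $x=(x_1,\dots,x_k,1,\dots,1)$ with $x_1,\dots,x_k\neq1$. Put $\beta=x_1+\dots+x_k-(k-1)$. Then $\beta\equiv\eps_1(x)\bmod e-1$, so $e-1$ divides $\beta\bar\beta-1$ by \eqref{I1}. By the norm bound,
\begin{equation}\label{dich}
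\beta\bar\beta=1\qquad\text{or}\qquad e\leq(2k-1)^2.
\end{equation}

\emph{Case $k=2$.} Here
\[
0=\beta\bar\beta-1=-\frac{(1-x_1)(1-x_2)(x_1+x_2)}{x_1x_2},
\]
so $x_2=-x_1$ and $x_1^2\neq1$. Therefore $\eps_2(x)=\binom{e-2}2-x_1^2$, which is congruent to $-(e-2)-x_1^2$ modulo $\binom{e-1}2$. Substituting in \eqref{I2} shows that $e-1$ divides $2(1-x_1^2)(1-x_1^{-2})$. This number is non-zero and its conjugates have absolute value at most $8$, a contradiction.

\medskip

\emph{Case $3\leq k\leq6$.} Again $\beta\bar\beta=1$. Let $\operatorname{tr}$ denote the average of the Galois conjugates, so that $\operatorname{tr}\beta\geq-1$. A root of unity $\xi\neq1$ has $\operatorname{tr}\xi\leq1/2$, with equality only if it has order $6$. If its order is a prime power, then $\operatorname{tr}\xi\leq0$.

It follows that $k/2-(k-1)\geq-1$, so $k\leq4$. The largest consecutive integers with no prime factor above $3$ are $8$ and $9$, so some prime $p\geq5$ divides $(e-1)(e-2)$. By Lemma \ref{budget}(1), one of the entries, say $x_1$, has order a power of $p$. Thus
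\[
-1\leq\operatorname{tr}\beta\leq-\frac{k-1}2.
\]
So $k=3$, $\beta=-1$, and $x_2$ and $x_3$ have order $6$. But then $x_1=1-x_2-x_3$ lies in $\Q(\sqrt{-3})$, which is impossible.

\medskip

\emph{Case $7\leq k\leq e/2$.} By Lemma \ref{budget}(1), it is enough to show that $\sigma(e,k)>k$. Let $h=\lfloor(k-1)/3\rfloor\geq2$, and consider the intervals $[e-h,e-1]$ and $[e-2h,e-h-1]$. If each contains a $k$-rough integer, then $\sigma(e,k)\geq(k-h)+(k-2h)>k$.

Suppose instead that one of them, starting at $m$, contains none. Its elements exceed $n\geq k$, so they are all composite. If $m\leq100$ then $h\geq11$, and the interval would contain a prime. So $m>100$. As $k\leq3h+3$, every prime greater than $4.42h$ is greater than $k$. We are therefore in an exceptional case of the Nair--Shorey Theorem.

The case $(m,h)=(350,3)$ does not occur, because there $k\leq12$ and $13$ divides $351$. So $h=2$ and $k\leq9$. The trace estimate above excludes $\beta\bar\beta=1$, so $e\leq289$ by \eqref{dich}. This leaves $e=127,129,226,228$. For these values, $e-j$ is $k$-rough when $j$ lies in $\{3,4,5\}$, $\{2,5,6\}$, $\{3,4,5\}$ and $\{1,2,5\}$ respectively. Hence $\sigma(e,k)\geq3k-13>k$.

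\medskip

\emph{Case $k>e/2$.} Now $n<e/2$, and the primes of \eqref{twoprimes} give $|C_p\cup C_{p'}|>e$, which is absurd.
\end{proof}

\subsection{One-parameter families}

Let $\mathbb T=(\C^\times)^e/\C^\times$. A \emph{line} is the image in $\mathbb T$ of a map
\[
t\longmapsto x(t)=(\xi_1t^{v_1},\dots,\xi_et^{v_e}),
\]
where the $\xi_i$ are roots of unity and $v\in\Z^e$ is not constant. Its \emph{layers} are the maximal sets of indices on which $v$ is constant. For a set of indices $G$, we write $\xi_G=(\xi_i)_{i\in G}$.

A line is \emph{integral} if the coefficient of every monomial $t^aQ^b$ in $\sfg_{x(t)}(Q)$ is an algebraic integer. It is \emph{standard} if, up to permutation, it is $(1,\dots,1,t)$, or if $e\in\{3,4\}$ and it is $(1,\omega,\dots,\omega^{e-2},t)$ with $\omega$ of order $e-1$.

\begin{Thm}\label{lines}
For $3\leq e\leq121$, every integral line is standard.
\end{Thm}

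We first prove two lemmas.

\begin{Lem}\label{coprime}
An integral line cannot have exactly two layers, of coprime sizes $r,s\geq2$.
\end{Lem}

\begin{proof}
Let the layers be $G$ and $G'$, of sizes $r$ and $s$. We may assume that $v=0$ on $G$ and $v=u\neq0$ on $G'$. Choose integers $a,b$ with $sb=ra+1$. The power $t^{usb}$ comes from the $\gamma\in L$ with sum $sb$ on $G'$. The shortest of these are equal to $b$ on $G'$ and to $-a$ on $G$, except for one entry $-a-1$.

Adding $a$ to every entry changes $\alpha(\gamma)$ by at most a sign, and $a+b$ is prime to $e$ because $(a+b)s=ae+1$. By \eqref{alpha}, $\binom{e-1}s$ therefore divides $\eps_1(\xi_G^{-1})$. Since $r<e-1\leq\binom{e-1}s$, the norm bound gives $\eps_1(\xi_G)=0$. By symmetry $\eps_1(\xi_{G'})=0$. Thus $E_1=0$, contrary to \eqref{I1}.
\end{proof}

\begin{Lem}\label{check}
If $e\leq121$, $3\leq k\leq e/2$ and $\sigma(e,k)\leq k-3$, then $e\in\{10,11\}$ or $(e,k)=(17,7)$.
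\end{Lem}

\begin{proof}
Let $j_1$ and $j_2$ be the smallest and second smallest $j\geq1$ such that $e-j$ is $k$-rough, with value $\infty$ if they do not exist. The hypothesis implies
\[
j_1\geq3\qquad\text{and}\qquad j_1+j_2\geq k+3.
\]
We compare this with the factorisations of the integers up to $120$.
\begin{itemize}
\item If $k=3,4$, the first condition forces $e=10$.
\item If $k=5,6$, it forces $e\in\{10,11,17,26,82\}$. For the last three, $j_1+j_2=7$.
\item If $7\leq k\leq10$, it forces $e\in\{16,17,22,26,29,37,50,51,65,82\}$. Then $j_1+j_2\leq9$, except that $j_1+j_2=10$ for $e=17$.
\item If $k=11,12$, any four consecutive integers in $[12,120]$ include a $k$-rough one, so $j_1+j_2\leq12$.
\item Let $13\leq k\leq19$. For $e\geq30$, the integers with a prime factor at least $23$ give $j_1+j_2\leq14$, except for $e=58$, where they give $16$. For $26\leq e\leq29$, the primes $19$ and $23$ give $j_1+j_2\leq2e-42$. This leaves $(e,k)=(58,13)$, where $j_1=1$, and $(29,13)$, where $\sigma=11$.
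\item If $k\geq20$, the two largest primes below $e$ give $j_1+j_2\leq22$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Let $G$ be a layer of maximal size and put $s=e-|G|$. We may assume that $v=0$ on $G$.

\medskip

\emph{Case $s=1$.} Let $G=\{1,\dots,e-1\}$ and $1\leq j\leq e-2$. The shortest $\gamma\in L$ with $\gamma_e=j$ have $j$ entries $-1$ on $G$ and zeros elsewhere on $G$. By \eqref{alpha}, $\eps_j(\xi_G^{-1})/\binom{e-1}j$ is an algebraic integer. It is also an average of roots of unity, so either it vanishes or all the terms are equal.

If the terms are equal for some $j$, then $\xi_G$ is constant and the line is standard. Otherwise $\eps_j(\xi_G)=0$ for $1\leq j\leq e-2$, so $\xi_G$ is a regular $(e-1)$-gon. If moreover $e\geq4$, then $E_2=0$, and \eqref{I2} forces $e=4$. Again the line is standard.

\medskip

\emph{Case $s=2$.} Write the two other entries as $\xi t^u$ and $\xi't^{u'}$. By Lemma \ref{cong}, for $j=1$, and for $j=2$ if $e\geq4$, the non-constant coefficients of $E_j(x(t))$ are divisible by $\binom{e-1}j$. So if $\eps_j(x(t))$ has at least two non-zero terms, $\binom{e-1}j$ divides the product of its top coefficient with the conjugate of its bottom coefficient.

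If $u\neq u'$, this applies to $j=1$. The product is non-zero and its conjugates have absolute value at most $e-2$, contradicting the norm bound.

If $u=u'$, then $e\geq4$ and
\[
\eps_2(x(t))=\eps_2(\xi_G)+\eps_1(\xi_G)(\xi+\xi')t^u+\xi\xi't^{2u}.
\]
Since $\binom{e-2}2<\binom{e-1}2$, the first coefficient vanishes. Hence $\eps_1(\xi_G)^2=\sum_{i\in G}\xi_i^2$. The conjugates of the second coefficient then have absolute value at most $2\sqrt{e-2}<\binom{e-1}2$, so it vanishes too. Thus $E_2=1$, contrary to \eqref{I2}.

\medskip

\emph{Case $s\geq3$.} Specialise $t$ to a root of unity of sufficiently large prime order. We obtain an integral configuration $x$ in which each class, and each $p$-cluster with $p\leq e$, lies inside one layer. Use the notation of Lemma \ref{budget}, so that $k\geq s\geq3$.

If $k\leq e/2$, part (1) of that lemma gives $n+\sigma(e,k)\leq|G|\leq e-3$, and Lemma \ref{check} applies.

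If $k>e/2$, then $C_p\subseteq G$ for each prime $e/2<p<e$. Hence $p\leq e-3$, and two distinct such primes satisfy $p+p'\leq|G|+n<3e/2-3$. By \eqref{twoprimes}, $e<36$. The first inequality leaves
\[
e\in\{10,11,16,17,22,23,26,27,28,29,34,35\},
\]
and the second, applied to the two largest primes below $e$, excludes all but $10$ and $11$.

Three possibilities remain.
\begin{itemize}
\item $(e,k)=(17,7)$. Here $\sigma=4$, so $G=C_{11}\cup C_{13}$, and all ratios of entries within $G$ have order prime to $7$. The complement of $K$ is not a single class, so $7$ divides $M(x)$. The cluster $C_7$ is too large to lie outside $G$, a contradiction.

\item $e=10$. Either $n\geq7$ or $C_7$ exists. So $|G|=7$, and $G$ is a class or a $7$-cluster. As $\binom{10}3$ divides $M(x)$, the cluster $C_3$ exists. It cannot lie in $G$, so the three other indices form a layer. This contradicts Lemma \ref{coprime}.

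\item $e=11$. In the same way $|G|\in\{7,8\}$, so $M(x)$ is divisible by $\binom{11}{|G|}$ and hence by $15$. The cluster $C_5$ lies in $G$. Since $|C_5|\leq8$ and $5$ divides $M(C_5)$, its classes have at most four elements, and so $n\leq4$. Therefore $C_7$ exists and $|C_5\cup C_7|\geq8$. Thus $|G|=8$ and $G$ is the union of these two overlapping clusters, so all ratios within $G$ have order prime to $3$. Again $C_3$ consists of the three other indices, contradicting Lemma \ref{coprime}.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{B}}

The last ingredient is a variant of an argument of Mann \cite{Mann}. Let $U_D$ be the group of $D$-th roots of unity.

\begin{Lem}\label{mann}
Let $D$ be divisible by all primes $p\leq r$. Let $\eta_1,\dots,\eta_r$ be roots of unity that are distinct modulo $U_D$, and let $a_1,\dots,a_r\in\Q(U_D)$. If $\sum_ja_j\eta_j$ is an algebraic integer, then so is each $a_j$.
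\end{Lem}

\begin{proof}
Take a multiple $N$ of $D$ with all $\eta_j\in U_N$, and let $N_p$ and $D_p$ denote $p$-parts. The ring of integers of $\Q(U_N)$ is $\Z[U_N]=\bigotimes_p\Z[U_{N_p}]$.

If $p\mid D$, any set of representatives of $U_{N_p}/U_{D_p}$ is a basis of $\Z[U_{N_p}]$ over $\Z[U_{D_p}]$. If $p\mid N$ and $p\nmid D$, a $\Z$-basis is obtained by deleting one element from each coset of $U_p$ in $U_{N_p}$. In this case $p>r$, so we can keep the $p$-components of all the $\eta_j$. Multiplying these bases gives a basis of $\Z[U_N]$ over $\Z[U_D]$ which, up to factors in $U_D$, contains the $\eta_j$ as distinct elements. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The formulas are Proposition \ref{families}, and they visibly have no zeros in the disc. Part (1) follows from Proposition \ref{unit} and Theorem \ref{large}.

For $e=2$, every weight is in Table \ref{tab}. So fix $3\leq e\leq121$, and let $Z\subset\mathbb T$ be the set of integral configurations that lie on no standard line. All but finitely many configurations on the standard lines come from Table \ref{tab}. By Proposition \ref{unit}, it therefore suffices to prove that $Z$ is finite.

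Suppose not. By Laurent's theorem \cite{Lau}, the Zariski closure of a set of torsion points in an algebraic torus is a finite union of translates of subtori by torsion points. So there is such a translate $\xi\mathbb H$, of positive dimension, in which $Z\cap\xi\mathbb H$ is dense.

The restriction to $\xi\mathbb H$ of any one coefficient of $\sfg_x(Q)$ has the form
\[
\xi h\longmapsto\sum_{j=1}^ra_j\chi_j(h),
\]
where the $\chi_j$ are distinct characters of $\mathbb H$ and the $a_j$ lie in a cyclotomic field. Choose $D$ divisible by all primes up to $r$ and such that all $a_j\in\Q(U_D)$. By density, there is a point $\xi h\in Z$ at which the values $\chi_j(h)^D$ are distinct. Lemma \ref{mann} shows that the $a_j$ are algebraic integers.

Hence $\xi\mathbb H_1$ is an integral line for every one-dimensional subtorus $\mathbb H_1\subseteq\mathbb H$, and it is standard by Theorem \ref{lines}. There are finitely many standard lines, so $\dim\mathbb H=1$ and $\xi\mathbb H$ is itself standard. This contradicts the definition of $Z$.
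\end{proof}

\section{Defect $0$ blocks of cyclotomic Hecke algebras}\label{sec5}

Let $H_{(e,\bs)}(n)$ be the cyclotomic Hecke algebra of $G(\ell,1,n)$ with parameters $\zeta,\zeta^{s_1},\dots,\zeta^{s_\ell}$. Its defect $0$ blocks are labelled by the $(e,\bs)$-cores of size $n$ \cite{JL}, so Theorem \ref{A} gives their generating function. We finish with an application to positivity. Write $\phi(q)=\sum_{m\in\Z}q^{m^2}$ and $\psi(q)=\sum_{m\geq0}q^{m(m+1)/2}=(q^2;q^2)_\infty^2/(q;q)_\infty$.

\begin{Cor}
We have
\[
\sfc_{4,(0,1,1,1)}(q)=\psi(q)\psi(q^2)\psi(q^8),\qquad
\sfc_{4,(0,0,1,2)}(q)=\psi(q)\psi(q^2)\big(\phi(q^4)+q\psi(q^8)\big).
\]
In particular, $H_{(4,(0,0,1,2))}(n)$ has a block of defect $0$ for every $n\in\N$.
\end{Cor}

\begin{proof}
The first formula is the second row of Table \ref{tab} with $e=4$ and $(a,b)=(1,3)$. The computation in \cite[\S5.3.3]{GN} gives
\[
\sfc_{4,(0,0,1,2)}(q)+q\,\sfc_{4,(0,1,1,1)}(q)=\psi(q)^3.
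\]
(The factor $q$ comes from the ranks tabulated there, but is omitted in the displayed equation.) The classical identities $\psi(q)^2=\psi(q^2)\phi(q)$ and $\phi(q)=\phi(q^4)+2q\psi(q^8)$ give
\[
\psi(q)^3=\psi(q)\psi(q^2)\big(\phi(q^4)+2q\psi(q^8)\big),
\]
and the second formula follows. It shows that $2c_{4,(0,0,1,2)}(n)$ is at least the coefficient of $q^n$ in $\psi(q)^3$. That coefficient is positive, since every $n\in\N$ is a sum of three triangular numbers.
\end{proof}

\end{document}
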